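\documentclass[12pt,a4paper]{article}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\norm}{\Vert}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\usepackage{hyperref}
\title{A Counting Argument for the\\ Peripheral Point Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Davies proved that the generator of a positive contraction semigroup
on $l^p$, or of one on $L^p$ with the Feller property, has no non-zero
imaginary eigenvalue when $1\leq p<\infty$. We deduce this from the
case of equality in the triangle inequality, by counting disjoint sets
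of positive measure. The same count yields his stronger conclusion
that recurrent vectors are fixed.
\end{abstract}

\section{Introduction}

Let $Z$ generate a strongly continuous semigroup of contractions $T_t$
on a complex Banach space $\cB$. The peripheral point spectrum $P$
consists of those $\theta\in\R$ for which $i\theta$ is an eigenvalue
of $Z$, or equivalently for which some $f\neq 0$ satisfies
$T_tf=\rme^{i\theta t}f$ for all $t\geq 0$. Given any sequence
$t(n)\to+\infty$, we also consider the space of recurrent vectors
\[
\cM=\{f\in\cB:\norm T_{t(n)}f-f\norm\to 0\mbox{ as }n\to\infty\}.
\]
Davies \cite[Theorems 9 and 12]{D} proved that $P\subseteq\{0\}$ for
positive contraction semigroups on $l^p$, and for those on $L^p$ which
have the Feller property. He did so by showing that $T_t=I$ on $\cM$,
with $t(n)$ chosen so that $\cM$ contains all the peripheral
eigenvectors. Theorems~\ref{spectrum} and~\ref{fixed} below recover
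both conclusions in both settings.

The proof in \cite{D} shows that the real part of $\cM$ is a lattice,
that this lattice is spanned by atoms, and that $T_t$ extends to a
group which permutes the atoms. Greiner \cite{G} had earlier treated
semigroups containing an integral operator by means of a zero-two law.
Extensions are given in \cite{K,W,A,Ge,GG2}, and the history is
described in \cite[Section 7]{GH}. The shortest previous route that we
know is the proof of Greiner's convergence theorem by Gerlach and
Gl\"uck \cite{GG1}. It also ends by permuting atoms, which it obtains
from the Jacobs--de Leeuw--Glicksberg decomposition, a compactness
property of integral operators, and a characterization of $l^p$ spaces
by the compactness of their order intervals. These papers contain
results beyond those of \cite{D}, which we do not reprove.

Our proof constructs no sublattice, group or projection, and makes no
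use of compactness. The deepest fact that it quotes is the description
of the dual of $L^p$. The statement about $P$ needs only
Lemma~\ref{count}, which says that the values of an orbit of constant
norm lie on countably many rays in $\C$.

Some of the ingredients are old. Lemma~\ref{isometry} and the identity
(\ref{modulus}) occur in the proofs of \cite[Theorems 4 and 6]{D}, and
we include their short proofs. Reading off the phase of an eigenvector
from equality in the triangle inequality is a classical device of
Perron--Frobenius theory; see \cite{Wi,R}. We have not found elsewhere
the count in Lemma~\ref{count} or its use in Lemma~\ref{sign}, which
together take the place of the lattice theory.

\begin{lemma}\label{isometry}
If $f\in\cM$ and $t\geq 0$ then $T_tf\in\cM$ and
$\norm T_tf\norm=\norm f\norm$.
\end{lemma}

\Proof We have $T_{t(n)}T_tf=T_tT_{t(n)}f\to T_tf$. Since the norm is
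non-increasing along an orbit,
$\norm f\norm=\lim_n\norm T_{t(n)}f\norm\leq\norm T_tf\norm\leq\norm
f\norm$.

\section{Feller Semigroups}

From now on $\cB=L^p_\C(X,\rmd x)$, where $1\leq p<\infty$, $X$ is a
topological space, and $\rmd x$ is a $\sigma$-finite Borel measure for
which every non-empty open set has positive measure. Thus an equality
or weak inequality between continuous functions holds everywhere once
it holds almost everywhere. The contractions $T_t$ are assumed to be
positive and to have the Feller property, meaning that $T_tf$ has a
continuous representative whenever $f\in\cB$ and $t>0$. We always use
this representative.

These hypotheses cover \cite[Theorem 12]{D}, where $X$ is in addition
locally compact, Hausdorff and second countable. They also cover
\cite[Theorem 9]{D}: if $X$ is a countable set with the discrete
topology and counting measure, then $\cB=l^p(X)$ and every function is
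continuous.

For fixed $t>0$ and $x\in X$, the linear functional
$\phi(f)=(T_tf)(x)$ is positive, and hence bounded. (Otherwise there
would be $f_n\geq 0$ with $\norm f_n\norm\leq 2^{-n}$ and
$\phi(f_n)\geq n$, and $\phi(\sum_n f_n)$ would exceed every integer.)
By duality there is therefore a function $k_{t,x}\geq 0$ in
$L^q(X,\rmd x)$, where $1/p+1/q=1$, such that
\begin{equation}
(T_tf)(x)=\int_X k_{t,x}(y)f(y)\,\rmd y\label{kernel}
\end{equation}
for all $f\in\cB$. We need no information about how $k_{t,x}$ depends
on $t$ or $x$.

By the phase of a non-zero complex number $z$ we mean the point
$z/|z|$ of the unit circle $\T$.

\begin{lemma}\label{count}
Let $f\in\cB$ satisfy $\norm T_tf\norm=\norm f\norm$ for all $t>0$.
Then the non-zero numbers of the form $(T_tf)(x)$, where $t>0$ and
$x\in X$, have only countably many different phases.
\end{lemma}

\Proof By (\ref{kernel}) we have $|T_tf|\leq T_t|f|$, while
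$\norm\,T_t|f|\,\norm\leq\norm f\norm=\norm T_tf\norm$. As $p<\infty$,
this forces
\begin{equation}
|T_tf|=T_t|f|\label{modulus}
\end{equation}
almost everywhere, and hence everywhere. Suppose that
$(T_tf)(x)=r\omega$ with $r>0$ and $\omega\in\T$. Then (\ref{kernel})
and (\ref{modulus}) give
\[
\int_X k_{t,x}|f|\,\rmd y=r=
\int_X k_{t,x}\,{\rm Re}(\overline{\omega}f)\,\rmd y .
\]
The set on which $k_{t,x}|f|>0$ therefore has positive measure. Since
${\rm Re}(\overline{\omega}f)\leq|f|$, we must have
$\overline{\omega}f=|f|$ almost everywhere on this set. Hence
\[
E_\omega=\{y\in X:f(y)=\omega|f(y)|\neq 0\}
\]
has positive measure. The sets $E_\omega$ are pairwise disjoint and do
not depend on $t$ or $x$. By $\sigma$-finiteness only countably many
of them have positive measure.

\begin{theorem}\label{spectrum}
Every positive contraction semigroup on $L^p(X,\rmd x)$ with the
Feller property satisfies $P\subseteq\{0\}$. In particular so does
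every positive contraction semigroup on $l^p(X)$, where $X$ is
countable.
\end{theorem}

\Proof Suppose that $f\neq 0$ and $T_tf=\rme^{i\theta t}f$ for all
$t\geq 0$. The Feller property allows us to take $f$ continuous, and
we choose $x$ with $f(x)\neq 0$. If $\theta\neq 0$ then
$(T_tf)(x)=\rme^{i\theta t}f(x)$ takes every phase as $t$ varies,
contrary to Lemma~\ref{count}.

\begin{example}
Contractivity is a standing assumption in \cite{D}, although it is not
repeated in the statement of Theorem~12 there. It cannot simply be
omitted: if $C$ is a cyclic permutation matrix of order $3$, then
$Z=C+\frac{1}{2}I$ generates a positive semigroup on $\C^3$ and has
the eigenvalues $\pm i\sqrt{3}/2$.
\end{example}

\section{Recurrence}

We keep the hypotheses of the last section and turn to $\cM$. For each
$f\in\cB$ and $x\in X$ the function $t\mapsto(T_tf)(x)$ is continuous
on $(0,\infty)$. Indeed, for $t>\varepsilon>0$ it is obtained by
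applying the bounded functional $g\mapsto(T_\varepsilon g)(x)$ to the
norm continuous path $T_{t-\varepsilon}f$.

\begin{lemma}\label{sign}
If $g\in\cM$ is real and $x\in X$, then $a(t)=(T_tg)(x)$ cannot take
both positive and negative values on $(0,\infty)$.
\end{lemma}

\Proof If it did, then by continuity there would be $0<u<v$ such that
$a(u)=0$ and $a$ has no zero in $(u,v]$. By Lemma~\ref{isometry} the
function $h=T_{v-u}g+ig$ lies in the linear space $\cM$, and so its
orbit has constant norm. The continuous function
\[
(T_th)(x)=a(t+v-u)+ia(t)
\]
is real and non-zero at $t=u$, and is non-real for $u<t\leq v$. Its
phase is thus continuous and non-constant on $[u,v]$, and so covers an
arc of $\T$. This contradicts Lemma~\ref{count}.

\begin{theorem}\label{fixed}
Under the hypotheses of Theorem~\ref{spectrum}, and for any choice of
the sequence $t(n)\to+\infty$, we have $T_sf=f$ for all $f\in\cM$ and
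$s>0$.
\end{theorem}

\Proof Positive operators commute with complex conjugation, so $\cM$
contains the real and imaginary parts of $f$, and we may assume that
$f$ is real. Put $g=T_sf-f\in\cM$. At each point of $X$ the functions
$T_sg,T_{2s}g,\ldots$ are all non-negative or all non-positive, by
Lemma~\ref{sign}. Since $p\geq 1$, it follows that
\[
\sum_{j=1}^m|T_{js}g|^p\leq\Big|\sum_{j=1}^mT_{js}g\Big|^p
=|T_{(m+1)s}f-T_sf|^p .
\]
Integrating and using Lemma~\ref{isometry}, we obtain
$m\norm g\norm^p\leq(2\norm f\norm)^p$ for every $m$. Hence $g=0$.

\end{document}
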